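\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[The Stability Threshold of Exponential Backoff]{The Stability Threshold of Binary Exponential Backoff: An Averaging Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In communication networks, {\em binary exponential backoff} is the standard rule by which $N$ stations, each with a queue of packets, share a channel. The arrival rate that it can sustain has been unknown since the 1980s. The best guarantee so far, from 2001, is a total rate of about $N^{-3/4}$.

We determine the threshold asymptotically when only the arrival rate of each station is prescribed. With $\Lambda_N=\ln\ln N/\log_2N$, it is $(1/2+o(1))\Lambda_N$ for stability and $(1/4+o(1))\Lambda_N$ for a finite mean backlog. The proof treats long queues and large backoff windows as slow variables and identifies the extreme averaged behavior of the fast ones.

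The stability statements cover independent Bernoulli arrivals with arbitrary rates; for this special input we do not prove that they are optimal. Among inputs that are i.i.d.\ in time, the threshold for a finite mean backlog is shown to be of order $\Lambda_N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Binary exponential backoff was designed by Metcalfe and Boggs~\cite{MB} for Ethernet. It allows $N$ stations to share a slotted channel without any coordination. This paper is concerned with the amount of traffic that the protocol is guaranteed to carry. The problem goes back to Goodman, Greenberg, Madras and March~\cite{GGMM}, and Goldberg and Lapinskas~\cite{GL} have recently asked again for the exact threshold.

A station $i$ is described by two variables:
\begin{enumerate}
\item the number $Q_i$ of packets in its queue;
\item its {\em window} $T_i\in\{1,2,4,\ldots\}$.
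\end{enumerate}
In each slot, a nonempty station transmits with probability $1/T_i$. If no other station transmits, this is a {\em success}: one packet leaves and $T_i$ is reset to $1$. Otherwise there is a {\em collision} and $T_i$ is doubled. A slot is {\em busy} if some station transmits, and {\em idle} otherwise. The {\em load} $\lambda$ is the total arrival rate.

\subsection{Stability of Backoff Protocols in the Literature}
Three types of models have been studied.
\begin{enumerate}
\item Infinitely many stations.\\
Each packet is its own station. Aldous~\cite{Aldous} showed that binary exponential backoff is then unstable for every Poisson input. Goldberg and Lapinskas~\cite{GL} extended this to all backoff rules.
\item Finitely many stations with queues.\\
This is our setting. Goodman et al.~\cite{GGMM} proved positive recurrence for $\lambda\le N^{-C\log N}$. Al-Ammal, Goldberg and MacKenzie~\cite{AGM} improved this to $\lambda=O(N^{-3/4-\eps})$ for Bernoulli arrivals, and we know of no later improvement. H\aa stad, Leighton and Rogoff~\cite{HLR} proved instability for $\lambda>1/2$ and large $N$, and stability of superlinear polynomial backoff for all $\lambda<1$. For stations that are never empty, see Combes, Mathieu and Bonald~\cite{CMB}.
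\item Inputs known only through their rates.\\
This is the viewpoint of adversarial queueing, see Borodin et al.~\cite{BKRSW} and, for rates attached to the stations of a channel, Anantharamu et al.~\cite{ACR}. Bender et al.~\cite{Bender} study a windowed form of exponential backoff without queues. If the rate is enforced over intervals of length $w$, they obtain stability at rates $O(1/\log w)$ and instability at rates $\Omega(\log\log w/\log w)$. Two of our ingredients have their origin there: counting the transmissions of each packet, and jamming the channel with a batch followed by a thin stream.
\end{enumerate}

\subsection*{Slow and Fast Variables}
We share a slow--fast viewpoint with the method of Robert and Vignoud~\cite{RV} for synaptic plasticity. They freeze a slow variable, average the fast point process that drives it, and deduce from the averaged drift whether the slow variable settles or blows up.

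Here the slow variables are the large windows and the long queues, and the fast point process is the sequence of busy slots. Heuristically, a station with a large window $T$ sees only the average fraction $p$ of busy slots. Then $T$ has drift $2p-1$ and $T^2$ has drift $(4p-1)T$. This points to the critical values $p=1/2$ for stability and $p=1/4$ for a finite mean. We will show that the largest fraction of busy slots that a load $\lambda$ can produce is about $\lambda/\Lambda_N$, where
\[
\Lambda_N=\frac{\ln\ln N}{\log_2N}.
\]

\subsection*{From Averages to Thresholds}
Three difficulties have to be resolved.
\begin{enumerate}
\item {\sc No Invariant Distribution.}\\
Unlike in~\cite{RV}, the equilibrium of the fast process is unknown and may not exist. We prove one-sided bounds on its averages, uniformly in the initial state. They are turned into drift inequalities by bounded correctors, in the manner of Papanicolaou, Stroock and Varadhan~\cite{PSV}.
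\item {\sc Feedback of Long Queues.}\\
While a long queue is served, the other windows grow and new long queues are formed. The exact constants rest on the fact that a packet of a long queue occupies far fewer slots than a packet of a short queue can.
\item {\sc Exhaustion of Empty Stations.}\\
A jam consumes empty stations, so our jamming input only guarantees a busy fraction slightly below $1/2$. The remaining gap is closed by two stations whose queues amplify each other.
\end{enumerate}

\subsection{Contributions}
The thresholds are stated in Section~\ref{sec:model}. Section~\ref{sec:avg} proves the averaging inequality, and Section~\ref{sec:stab} derives stability from it. Inputs showing that this inequality is optimal are built in Section~\ref{sec:jam}, and their instability is proved in Section~\ref{sec:inst}. An estimate on a system without queues is given in the appendix.

\section{The Stability Thresholds}\label{sec:model}

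\subsection{The Stochastic Model}
The state at the beginning of slot $t\in\mathbb{N}$ is $X(t)=(Q_i(t),T_i(t),1\le i\le N)$. It is adapted to a filtration $(\F_t)$, and $Q_i(0)=0$, $T_i(0)=1$. Given $\F_t$, the stations transmit in slot $t$ independently, station $i$ with probability
\[
a_i(t)=\ind{Q_i(t)>0}/T_i(t).
\]
Queues and windows are updated as in the introduction. At the end of the slot, station $i$ receives $A_i(t)\in\{0,1\}$ packets, where $A(t)$ is $\F_{t+1}$-measurable. Note that $T_i=1$ whenever $Q_i=0$. We write $\|x\|=\sum_i|x_i|$.

\medskip\noindent
{\bf Assumption~A (Load at most $\lambda$).}
There are rates $\lambda_i\ge0$ with $\sum_i\lambda_i\le\lambda$ and an integer $w\ge1$ such that, for all $i$ and $t$,
\begin{equation}\label{load}
\E\Bigl[\sum_{u=t}^{t+w-1}A_i(u)\Bigm|\F_t\Bigr]\le\lambda_iw.
\end{equation}

Inputs that are i.i.d.\ in time satisfy this with $w=1$. Periodic, leaky bucket and irreducible finite Markov-modulated inputs satisfy it with any $\lambda_i$ larger than their actual rates.

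\begin{definition}
The system is {\em stable} if
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\frac1t\sum_{u<t}\P\Bigl(\max_i\,(Q_i(u)+T_i(u))\ge L\Bigr)=0.
\]
It is {\em strongly stable} if, in addition, $\limsup_{t}t^{-1}\sum_{u<t}\E\|Q(u)\|<\infty$.
\end{definition}

Suppose that $(X(t))$, possibly together with a variable taking finitely many values, is an irreducible Markov chain. Stability is then positive recurrence, and strong stability adds that the stationary mean backlog is finite.

\subsection{Main Results}
\begin{theorem}[Stability Thresholds]\label{th:main}
Let $\theta>0$. The following holds for all $N$ larger than a constant depending only on $\theta$.
\begin{enumerate}
\item[(a)] If $\theta<1/2$, the system is stable for every input of load at most $\theta\Lambda_N$. If $\theta<1/4$, it is strongly stable for every such input.
\item[(b)] If $\theta>1/2$, the system is not stable for some input of load at most $\theta\Lambda_N$. If $\theta>1/4$, it is not strongly stable for some such input.
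\end{enumerate}
\end{theorem}

\begin{theorem}[I.I.D.\ Inputs]\label{th:iid}
For large $N$ there is an i.i.d.\ sequence $(A(t))$, with $\P(A_i(t)=1)=3\Lambda_N/N$ for all $i$, for which the system is not strongly stable. Hence, among i.i.d.\ inputs, the threshold for strong stability lies between $(1/4-o(1))\Lambda_N$ and $3\Lambda_N$.
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item {\sc Independent Bernoulli Arrivals.}\\
For the input of~\cite{AGM,HLR}, Theorem~\ref{th:main}(a) raises the guaranteed load from $N^{-3/4-\eps}$ to $(1/2-o(1))\Lambda_N$, however the load is split between the stations.
\item {\sc What Is Not Proved.}\\
The inputs of Theorem~\ref{th:main}(b) depend on which stations are empty. The input of Theorem~\ref{th:iid} does not, but its arrivals within a slot are correlated. For arrivals that are independent both in time and across stations, with constant rates, the threshold may be larger, and we do not determine it.
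\end{enumerate}

\subsection{Drifts and Correctors}
The drift of an adapted process is $\D Y(t)=\E[Y(t+1)-Y(t)\mid\F_t]$. We usually omit $t$ and write $Y'$ for $Y(t+1)$. Given $\F_t$, let $\beta$ be the probability that the slot is busy and $s_i\le1/T_i$ the probability of a success of station $i$. Some station other than $i$ transmits with probability $\beta-s_i$.

\begin{lemma}\label{lem:drift}
One has $\E[|T_i'-T_i|\mid\F_t]\le1$ and, on $\{Q_i>0\}$,
\begin{equation}\label{DT}
\D T_i=2\beta-1-s_i,\qquad \D(T_i^2)\le(4\beta-1)T_i+1.
\end{equation}
If $Q_i>0$ and $T_j>T_i$, then $\D(T_j-T_i)=s_i-s_j\ge s_i/2$.
\end{lemma}
\begin{proof}
The window changes, by at most $T_i$, only when the station transmits. On $\{Q_i>0\}$ it becomes $2T_i$ with probability $(\beta-s_i)/T_i$, and it is reset to $1$ with probability $s_i=(1-\beta+s_i)/T_i$. This gives~\eqref{DT}. It also gives $(T_i-1)s_i=1-\beta=(T_j-1)s_j$, so that $s_j\le s_i/2$ when $T_j\ge2T_i$.
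\end{proof}

\begin{lemma}[Corrector]\label{lem:corr}
Let $(Y(t))$ be a uniformly bounded process and $W\ge1$ an integer such that $\E[\sum_{u=t}^{t+W-1}Y(u)\mid\F_t]\le0$ for all $t$. There is a uniformly bounded adapted process $U\ge0$ with $\D U\le-\E[Y(t)\mid\F_t]$. If $Y$ is a function of the state of an $(\F_t)$-Markov chain, so is $U$.
\end{lemma}
\begin{proof}
Take $U(t)=W\|Y\|_\infty+\sum_{k=0}^{W-1}(1-\frac{k+1}{W})\E[Y(t+k)\mid\F_t]$. Its drift is $W^{-1}\sum_{k=0}^{W-1}\E[Y(t+k)\mid\F_t]-\E[Y(t)\mid\F_t]$.
\end{proof}

\section{An Averaging Inequality}\label{sec:avg}

We first freeze two long queues and show that their windows are seldom small at the same time, whatever the other stations do.

\begin{proposition}\label{prop:rep}
For $\ell\ge1$ and $\eps>0$ there is an integer $L$ such that, for all $i\ne j$ and $t$, on $\{Q_i(t)\ge L,\ Q_j(t)\ge L\}$,
\[
\E\Bigl[\sum_{u=t}^{t+L-1}\ind{T_i(u),T_j(u)\in[2,2^\ell]}\Bigm|\F_t\Bigr]\le\eps L.
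\]
\end{proposition}
\begin{proof}
Let $J=2^{\ell+1}$ and $\eta>0$. Set $\phi(0)=0$ and
\[
\phi(v)=\min\bigl(v/J,\,(1-\eta\ln(v/J))^+\bigr),\qquad\Phi(d)=\int_0^d\phi(v)\,dv\le Je^{1/\eta}.
\]
The remainder $\Delta(d,d')=\Phi(d')-\Phi(d)-\phi(d)(d'-d)$ equals $(d'-d)^2/(2J)$ if $d,d'\le J$, and it is nonnegative if $d=0$. Since $\phi+\eta\ln$ is nondecreasing, for $d>0$ and $0\le d'\le4d$,
\[
\Delta(d,d')\ge-\eta\int_d^{d'}\ln(v/d)\,dv\ge-2\eta|d'-d|.
\]

Both stations are nonempty in the $L$ slots considered. Let $D=|T_j-T_i|$ and assume that $T_i\le T_j$ in the current slot. Lemma~\ref{lem:drift} gives $\D D\ge0$, and $|D'-D|$ has conditional mean at most $2$. If $D>0$, then $D'\le2T_j\le4D$.

Suppose that both windows are in $[2,2^\ell]$, so that $D,D'\le J$ and $D$ is even. With probability at least $1/J$, station $j$ transmits and station $i$ does not. In that case $D'$ is $D+T_j$ or the odd number $T_i-1$, so $|D'-D|\ge1$. In all cases, therefore,
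\[
\D\Phi(D)\ge\frac1{2J^2}\ind{T_i,T_j\in[2,2^\ell]}-4\eta.
\]
By summing, the expectation of the statement is at most $8J^2\eta L+2J^3e^{1/\eta}$. Choose $\eta$ small and then $L$ large.
\end{proof}

\begin{theorem}[Averaging Inequality]\label{th:avg}
Let $0<\theta<p$. There are constants $K_N$, with $K_N\Lambda_N\to0$, such that the following holds for large $N$. For every input of load at most $\theta\Lambda_N$, there is a uniformly bounded adapted process $U\ge0$ such that $R=K_N\|Q\|+U$ satisfies
\begin{equation}\label{upper}
\D R\le p-\beta-2\,\E[\|A(t)\|\mid\F_t].
\end{equation}
\end{theorem}
\begin{proof}
Fix $\eps\in(0,1/2)$ with $\theta/(1-2\eps)<p$, and an integer $b$ with $2^{-b}\le\eps$. Set
\[
\ell=\lceil\log_2N\rceil,\quad g=(1-2\eps)\ln\ln N,\quad K_N=b+(\ln N)^{1-\eps},\quad\lambda=\theta\Lambda_N.
\]
Let $L$ be given by Proposition~\ref{prop:rep} for $\ell$ and the accuracy $N^{-3}$.

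{\em One slot.} Call a station {\em low} if $T_i<2^b$, and let $G$ be the sum of the $a_i$ over the other stations. For these, $1-a_i\ge e^{-a_i/(1-\eps)}$. Suppose that $G<g$ and condition on the silence of the low stations. The slot is then busy with probability at most $G$. It is a success with probability at least $Ge^{-g/(1-\eps)}\ge G/(\ln N)^{1-\eps}$. Hence
\begin{equation}\label{oneslot}
\beta\le\sum_{i\text{ low}}a_i+(\ln N)^{1-\eps}\sum_is_i+\ind{G\ge g}.
\end{equation}
Let $\mathcal{E}$ be the event that two stations with more than $2L$ packets have their windows in $[2,2^\ell]$. The stations with $T_i\ge2^\ell$ contribute at most $1$ to $G$. Outside $\mathcal{E}$, so do the remaining stations with $Q_i>2L$. Therefore
\begin{equation}\label{noisy}
\ind{G\ge g}\le\mathbf{1}_{\mathcal{E}}+\frac1{g-2}\sum_ia_i\ind{Q_i\le2L,\ T_i<2^\ell}.
\end{equation}

{\em An interval.} Let $W$ be a multiple of $Lw$. We sum~\eqref{oneslot} and~\eqref{noisy} over $[t,t+W)$ and take expectations given $\F_t$. A sum of terms $a_i$ becomes a mean number of transmissions. Let $S$ be the mean number of successes.
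\begin{itemize}
\item A packet is transmitted at most $b$ times by a low station. At most $N$ of the packets transmitted in the interval are not delivered in it. The low stations contribute at most $b(S+N)$.
\item Cut the interval into blocks of length $L$. A queue that exceeds $2L$ in a block is at least $L$ at its beginning. By Proposition~\ref{prop:rep}, $\mathbf{1}_{\mathcal{E}}$ contributes at most $W/N$.
\item From the first instant of the interval at which $Q_i\le2L$, station $i$ handles at most $2L$ packets besides its later arrivals. Each is transmitted at most $\ell$ times with $T_i<2^\ell$. By~\eqref{load}, the last term of~\eqref{noisy} contributes at most $\ell(2LN+\lambda W)/(g-2)$.
\end{itemize}
The mean increase of $\|Q\|$ over the interval is at most $\lambda W-S$. The bounded process $Y=\beta+K_N(\|Q'\|-\|Q\|)+2\|A\|-p$ thus satisfies
\[
\E\Bigl[\sum_{u=t}^{t+W-1}Y(u)\Bigm|\F_t\Bigr]\le\Bigl(\frac{\ell\lambda}{g-2}+\frac1N+(K_N+2)\lambda-p\Bigr)W+bN+\frac{2\ell LN}{g-2}.
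\]
As $N\to\infty$, the coefficient of $W$ converges to $\theta/(1-2\eps)-p<0$. For $N$ large, and then $W$ large, Lemma~\ref{lem:corr} provides $U$.
\end{proof}

\section{Stability}\label{sec:stab}

The two propositions of this section prove Theorem~\ref{th:main}(a). We write $K=K_N$ and $\lambda=\theta\Lambda_N$, so that $K\lambda\to0$.

\subsection{Tightness of Occupation Measures}
\begin{proposition}\label{prop:tight}
If $\theta<1/2$ and $N$ is large, the system is stable for every input of load at most $\theta\Lambda_N$.
\end{proposition}
\begin{proof}
Choose $p\in(\theta,1/2)$ and $\alpha\in(0,1]$ such that $c=2^{1+\alpha}$ satisfies $cp<1$. Let $R$ be given by Theorem~\ref{th:avg}. For $L\ge1$, set
\[
\psi(y)=\Bigl(\frac{y}{y+L}\Bigr)^{\alpha},\qquad f(y)=y\psi(y).
\]
The function $\psi$ is increasing, $\psi(2y)\le2^\alpha\psi(y)$, and $\psi$ is $L^{-\alpha}$-Lipschitz on $[1,\infty)$. The function $f$ is convex, with $f(0)=0$ and $f(2y)\le cf(y)$. For $0\le v\le y$, it follows that
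\[
f(y+v)-f(y)\le(c-1)v\psi(y),\qquad f(y-v)-f(y)\le-v\psi(y).
\]

Fix $i$ and evaluate $f$ and $\psi$ at $y_i=Q_i+T_i\ge1$. A collision of station $i$ adds $T_i$ to $y_i$, and a success subtracts $T_i$. A subsequent arrival increases $f$ by at most $(c-1)\psi(2y_i)\le2c\psi(y_i)$. When $Q_i=0$ we have $\psi\le L^{-\alpha}$. With~\eqref{upper}, we obtain
\begin{align*}
\D f&\le\psi\cdot\bigl(c\beta-1+2c\,\E[\|A(t)\|\mid\F_t]\bigr)+L^{-\alpha}\\
&\le-(1-cp)\psi-c\psi\,\D R+L^{-\alpha}.
\end{align*}

For an integer $M$, write $R=R_1+R_2$ with $R_2=K\sum_j(Q_j-M)^+$. The process $R_1$ takes its values in an interval $[0,C_M]$ that does not depend on $L$. Since $|y_i'-y_i|$ has conditional mean at most $2$,
\[
\D(\psi R_1)\le\psi\,\D R_1+2C_ML^{-\alpha}.
\]
For the second part,
\[
\D R_2\le\Gamma:=K\sum_j\ind{Q_j\ge M}\E[A_j(t)\mid\F_t],
\]
and $0\le\psi\le1$ gives $-\psi\,\D R_2\le\psi(\Gamma-\D R_2)\le\Gamma-\D R_2$. Consequently
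\begin{equation}\label{twoscale}
\D(f+c\psi R_1+cR_2)\le-(1-cp)\psi+c\Gamma+(1+2cC_M)L^{-\alpha}.
\end{equation}

Define the nonincreasing function
\[
\chi(L)=\max_j\limsup_{t\to\infty}\frac1t\sum_{u<t}\P(y_j(u)\ge L).
\]
Cut time into blocks of length $w$. If $Q_j\ge M$ somewhere in a block, then $Q_j\ge M-w$ at its beginning, and this in turn implies $Q_j\ge M-2w$ throughout the block. By~\eqref{load}, the upper limit of the time averages of $\E\Gamma$ is at most $K\lambda\chi(M-2w)$.

The process on the left of~\eqref{twoscale} is nonnegative, and $\psi\ge1/2$ on $\{y_i\ge L\}$. Averaging over time and maximizing over $i$ yields
\[
\frac{1-cp}{2}\chi(L)\le cK\lambda\,\chi(M-2w)+(1+2cC_M)L^{-\alpha}.
\]
Let $L\to\infty$, and only then $M\to\infty$. We get $(1-cp)\chi(\infty)\le2cK\lambda\chi(\infty)$. For large $N$ this forces $\chi(\infty)=0$, which is stability.
\end{proof}

\subsection{The Mean Backlog}
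\begin{proposition}
If $\theta<1/4$ and $N$ is large, the system is strongly stable for every input of load at most $\theta\Lambda_N$.
\end{proposition}
\begin{proof}
Take $p\in(\theta,1/4)$ and $R$ as in Theorem~\ref{th:avg}. Lemma~\ref{lem:corr}, applied to $A_i-\lambda_i$, gives a bounded $U_i\ge0$ such that $\widetilde Q_i=Q_i+U_i$ has drift at most $\lambda_i$. Both $R$ and $\widetilde Q_i$ have bounded increments. In this proof, $O(1)$ denotes a bound that may depend on $N$ and on the input, but not on time.

On $\{Q_i>0\}$, Relations~\eqref{DT} and~\eqref{upper} give $\D(T_i+2R)\le2p-1\le-1/2$. By expanding the products,
\begin{align*}
\D(T_i^2+4T_iR)&\le-(1-4p)T_i+4R+O(1),\\
\D\bigl(\widetilde Q_i(T_i+2R)\bigr)&\le-Q_i/2+\lambda_i(T_i+2R)+O(1).
\end{align*}
These bounds also hold on $\{Q_i=0\}$, where $T_i$ and $\widetilde Q_i$ are bounded. The nonnegative process
\[
V=\sum_i\Bigl(\widetilde Q_i(T_i+2R)+\frac{\lambda_i}{1-4p}(T_i^2+4T_iR)\Bigr)
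\]
therefore satisfies, for large $N$,
\[
\D V\le-\frac12\|Q\|+\Bigl(2+\frac4{1-4p}\Bigr)K\lambda\|Q\|+O(1)\le-\frac14\|Q\|+O(1).
\]
The time averages of $\E\|Q\|$ are thus bounded, and Proposition~\ref{prop:tight} completes the proof.
\end{proof}

\section{Jamming Inputs}\label{sec:jam}

We now construct inputs for which the busy fraction is bounded from below. For constants $\gamma\in(0,1/4)$ and $r>1/(1-4\gamma)$, let
\begin{equation}\label{param}
\rho=r\Lambda_N,\qquad\tau=\lceil N^{1-\gamma}\rceil,\qquad m=\lceil N^{1-2\gamma}\rceil.
\end{equation}

\subsection{A System of Tokens}\label{sec:token}
In the {\em token system}, $m$ tokens are born at time $0$. At each later time, independently, one token is born with probability $\rho$. Each token carries an independent copy of a process $(\widehat T(a))$, indexed by its age, with $\widehat T(0)=1$. At age $a$ the token is scheduled with probability $1/\widehat T(a)$, and $\widehat T$ doubles when this happens. The tokens present transmit when they are scheduled, and a token that transmits alone is removed.

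\begin{proposition}\label{prop:jam}
The mean number of idle slots of the token system in $[0,\tau)$ is $o(\tau)$ as $N\to\infty$.
\end{proposition}

The proof is in Appendix~\ref{app}. We use it through the following coupling. Suppose that each token is attached at birth to a packet that has just arrived at an empty station. Let the token be scheduled when this packet is transmitted and, once the packet is delivered, by independent coin tosses.

By induction on time, the packet of every token present is undelivered. Indeed, if a token transmits and is not removed, another token present transmits too, so their packets collide. Hence {\em every idle slot of the real system is idle in the token system}, whatever the initial state and the other arrivals.

\subsection{Two Inputs}
The stations $3,\ldots,N$ are called the {\em crowd}.

\medskip\noindent
{\bf Assumptions~W (Waves).}
Let $p\in(0,1/2]$ and $\theta>p$. Choose $q\in(p,1)$ and $\gamma$, $r$ as above with $rq<\theta$, and set
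\[
P=\lfloor\tau/q\rfloor,\qquad H=\lceil N^{1-\gamma/2}\rceil,\qquad\mu=\sqrt{\ln\ln N}/\ln N.
\]
\begin{enumerate}
\item Stations $1$ and $2$ have Bernoulli arrivals of rate $\mu$, independent of each other and of all other random choices.
\item Time is cut into periods of $P$ slots. If at most $H-2\tau$ stations of the crowd are nonempty at the beginning of a period, a {\em wave} is launched with probability $1-1/N$.
\item A wave brings $m$ packets in the first slot of the period, and one packet with probability $\rho$ in each of the next $\tau-1$ slots. Each packet goes to an empty station of the crowd, chosen uniformly. The crowd has no other arrivals.
\end{enumerate}

\noindent
{\bf Assumptions~I (I.I.D.\ Arrivals).}
Take $\gamma=1/40$ and $r=6/5$. In each slot, independently, one of the following occurs.
\begin{enumerate}
\item With probability $3\Lambda_N-1/\ln N$, a uniformly chosen station receives a packet.
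\item With probability $1/(3m\ln N)$, a uniformly chosen set of $3m$ stations receive one packet each.
\item Otherwise there is no arrival.
\end{enumerate}

Under Assumptions~I, each station has rate $3\Lambda_N/N$ and $(X(t))$ is a Markov chain. Under Assumptions~W, we obtain a Markov chain by adding to the state the position in the period and the indicator of a wave in progress.

In both cases, from any state, it is possible that arrivals stop for a long time and that the stations empty one after the other. Each chain is therefore irreducible on the set of states accessible from the empty one, which we take as its state space.

\begin{proposition}\label{prop:lower}
For large $N$, the input of Assumptions~W has load at most $\theta\Lambda_N$. For each of the two inputs there is a function of the state $R=c_0\sum_{j\ge3}T_j+U$, with $c_0>0$ and $U\ge0$ bounded, such that
\begin{equation}\label{lower}
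\D R\le2(\beta-p)+\delta.
\end{equation}
Under Assumptions~W, $\delta=6P/H=O(N^{-\gamma/2})$. Under Assumptions~I, $p=0.27$ and $\delta=0$.
\end{proposition}
\begin{proof}
{\em Waves.} A wave has at most $2\tau$ packets, so the number $\nu$ of nonempty stations of the crowd never exceeds $H$. Given any past, a station of the crowd receives on average at most $(m+\rho\tau)/(N-2-H)$ packets in a period, or in what remains of it. An interval of length $w=NP$ meets at most $N+1$ periods. Since $\mu=o(\Lambda_N)$, the load is at most $(rq+o(1))\Lambda_N$.

Let $z=1-\nu/H\in[0,1]$ and $R_0=H^{-1}\sum_{j\ge3}T_j$. By~\eqref{DT},
\[
\D R_0\le(2\beta-1)-z(2\beta-1).
\]
Within a period, $z$ varies by at most $3P/H$. Condition on the state at the beginning of the period. If $\nu>H-2\tau$, then $z\le5P/H$ throughout. Otherwise, Proposition~\ref{prop:jam} and the coupling show that the mean number of busy slots is at least $(1-o(1))\tau\ge pP$.

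Since $2p-1\le0$, in both cases the sum of $z(2\beta-1)$ over the period has mean at least $(2p-1-5P/H)P$. An interval of length $HP$ consists of complete periods and at most $P$ other slots. Lemma~\ref{lem:corr} thus applies to $Y=2p-1-\delta-z(2\beta-1)$ with $W=HP$, and $R=R_0+U$ satisfies~\eqref{lower}.

{\em I.i.d.\ arrivals.} Let $z$ now be the fraction of empty stations in the crowd, and let $R_0=(N-2)^{-1}\sum_{j\ge3}T_j$. Then
\[
\D R_0\le(1-z)(2\beta-1)\le2\beta-1+z(1-\beta).
\]
By Lemma~\ref{lem:corr}, it is enough to show that, from any state, the sum of $z(1-\beta)$ over $\tau$ slots has mean at most $0.46\tau$. If $z<0.45$ initially, this holds because at most one station empties in each slot and $\tau=o(N)$.

Suppose that $z\ge0.45$ initially. The mean number of arrivals in the interval is at most $\tau$. With probability $1-o(1)$, at least $0.44N$ stations are therefore empty throughout. With probability $1-o(1)$, the first batch arrives within $m\ln^2N=o(\tau)$ slots and, by Chebyshev's inequality, reaches at least $m$ empty stations. We attach the initial tokens to $m$ of these packets.

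In each later slot, as long as $0.44N$ stations are empty, one of them receives a packet with conditional probability at least $(1.32-o(1))\Lambda_N\ge\rho$. Thinning these arrivals gives the births of the token system. Should the empty stations become too few, that system is continued independently. By Proposition~\ref{prop:jam}, the mean number of idle slots of the interval is $o(\tau)$.
\end{proof}

\section{Instability}\label{sec:inst}

In this section $N$ is large and fixed, $R$ is given by Proposition~\ref{prop:lower}, and $C$ denotes constants that do not depend on the state. We use two properties of $R$.
\begin{enumerate}
\item[(R1)] The mean of $|R'-R|$, given the state and the decisions of stations $1$ and $2$ in the slot, is at most $C$.
\item[(R2)] The function $T_1-R$ is not bounded above on the state space.
\end{enumerate}
The first follows from the form of $R$. For the second, stations $1$ and $2$ may receive a packet in the same slot and collide. They may then remain silent until the crowd is empty, and collide again any number of times.

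The following criterion is a form of Tweedie's~\cite{Tweedie}.

\begin{lemma}\label{lem:tw}
Let $\Psi$ and $\Theta\ge1$ be functions of an irreducible Markov chain. Suppose that $\Psi$ is not bounded above, that $\D\Psi\ge0$ on $\{\Psi>L\}$ for some $L$, and that $\E[|\Psi'-\Psi|\mid\F_t]\le C\Theta$. Then $\Theta$ is not integrable for any invariant probability.
\end{lemma}
\begin{proof}
Increase $L$ so that $\{\Psi\le L\}$ is nonempty, and let $\sigma$ be its hitting time from a state $x$ with $\Psi(x)>L$. If $\Theta$ were integrable for an invariant probability, $\E_x\sum_{t<\sigma}\Theta$ would be finite. The submartingale $\Psi$ stopped at $\sigma$ would be dominated by an integrable variable, and this would give $\Psi(x)\le L$.
\end{proof}

\subsection{Infinite Mean Backlog}
\begin{proposition}\label{prop:mean}
Under Assumptions~I, or under Assumptions~W with $p>1/4$, the system is not strongly stable for large $N$.
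\end{proposition}
\begin{proof}
Let $T=T_1$, $Z=T-R$ and $\Psi=(Z^+)^2$. Suppose that $Z>1$, so that $Q_1>0$. By convexity,
\[
\Psi'\ge((T'-R)^+)^2-2(T'-R)^+(R'-R).
\]
The factor $(T'-R)^+$ equals $Z$ unless station $1$ transmits, and then it differs from $Z$ by at most $T$. By (R1),
\[
\D\Psi\ge\frac{(\beta-s_1)(Z+T)^2-Z^2}{T}-2Z\,\D R-C.
\]
Now $(Z+T)^2\ge4ZT$, $Z\le T$ and $Zs_1\le1$. With~\eqref{lower}, this gives $\D\Psi\ge(4p-1-2\delta)Z-C$, which is nonnegative for large $Z$. Moreover $|\Psi'-\Psi|\le4T|Z'-Z|$, so Lemma~\ref{lem:tw} applies with $\Theta=T_1$.

If the system is stable, its invariant probability $\pi$ thus gives $T_1$ an infinite mean. From a state with $T_1\ge2k$, station $1$ is silent for $k$ slots with probability at least $1/2$. Its arrivals are Bernoulli with a rate $\lambda_1>0$. For large $k$, stationarity therefore gives $\pi(Q_1\ge\lambda_1k/2)\ge\pi(T_1\ge2k)/4$. Hence $Q_1$ has an infinite mean as well.
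\end{proof}

\subsection{Absence of an Invariant Distribution}
Instability is proved in~\cite{HLR} with a linear function of the queues and the windows. We use a maximum of four such functions, each with a nonlinear correction.

\begin{proposition}\label{prop:null}
Under Assumptions~W with $p=1/2$, the system is not stable for large $N$.
\end{proposition}
\begin{proof}
Set $\kappa=16/\mu$ and $M=3\kappa e^\kappa$. Since $M=N^{o(1)}$, we have $M\delta\le\mu/8$ for large $N$. Throughout, $\{i,j\}=\{1,2\}$. By~\eqref{DT} and~\eqref{lower}, the function $Y_i=Q_i+T_i-R$ satisfies
\begin{equation}\label{DY}
\D Y_i\ge\mu-\delta-2s_i\quad\text{on }\{Q_i>0\}.
\end{equation}

{\em Step 1. Successes of one station enlarge the window of the other.} Let
\[
D_i=(T_j-T_i)^++\tfrac18\ind{Q_j>0,\ T_i=T_j\le2}.
\]
We claim that $\D D_i\ge\mu s_i/8$ on $\{Q_i>0\}$. There are five cases.
\begin{itemize}
\item If $T_j>T_i$, Lemma~\ref{lem:drift} gives $\D D_i\ge s_i/2$.
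\item If $Q_j=0$, then $D_i=0$. A success of $i$ followed by an arrival at $j$ gives $D_i'=1/8$.
\item If $Q_j>0$ and $T_j=1$, then $s_i=0$. Either $D_i=0$, or $T_i=1$, the two stations collide and $D_i'=D_i$.
\item If $T_i=T_j=2$, then $D_i=1/8$. Let $v$ be the probability that the crowd is silent. Station $i$ succeeds with probability $v/4$. Station $j$ collides while $i$ is silent with probability $(1-v)/4$. Both events give $D_i'\ge1$, so $\D D_i\ge1/8$.
\item If $2\le T_j\le T_i$ and $T_i>2$, then $D_i=0$, and a success of $i$ gives $D_i'\ge1$.
\end{itemize}
By~\eqref{DY}, the function $F_i=Y_i+\kappa D_i$ has a nonnegative drift on $\{Q_i>0\}$.

{\em Step 2. A large window is nearly preserved.} The function $h(T,R)=Te^{-R/T}$ is nonnegative and Lipschitz on $[1,\infty)\times[0,\infty)$, and $h(2T,R)\ge2h(T,R)$. It is convex in $R$, so that
\[
h(T_i',R')\ge h(T_i',R)-e^{-R/T_i'}(R'-R).
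\]
The last exponential lies in $[0,1]$ and equals $e^{-R/T_i}$ unless station $i$ transmits. For $T_i\ge2$, (R1) and~\eqref{lower} give
\[
\D h(T_i,R)\ge e^{-R/T_i}\bigl(2(\beta-s_i)-1-\D R\bigr)-\frac{C}{T_i}\ge-\delta-\frac{C+2}{T_i}.
\]
By~\eqref{DY}, the drift of $\widetilde F_i=Mh(T_i,R)+Y_i/2$ is then at least $\mu/4-C/T_i$. It is nonnegative on $\{T_i\ge T_*\}$, for some constant $T_*\ge2$.

{\em Step 3. Gluing.} Let $\Psi=\max(F_1,F_2,\widetilde F_1,\widetilde F_2)$ and suppose that $\Psi>2MT_*$.

If $\Psi=\widetilde F_i$, then $\Psi\le MT_i+F_i/2\le MT_i+\Psi/2$, so that $T_i\ge T_*$.

If $\Psi=F_i$, then $Q_i>0$. Indeed, $Q_i=0$ would give $1<\Psi\le1+\kappa T_j-R$, hence $R<\kappa T_j$ and
\[
\widetilde F_j\ge Me^{-\kappa}T_j-R/2\ge\tfrac52\kappa T_j>\Psi,
\]
which is impossible.

A function that achieves the maximum thus has a nonnegative drift, and so has $\Psi$. By Lemma~\ref{lem:drift} and (R1), the mean absolute increments of $\Psi$ are bounded. By (R2), $\Psi\ge T_1-R$ is not bounded above. Lemma~\ref{lem:tw}, with $\Theta=1$, shows that there is no invariant probability.
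\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main}(b) and~\ref{th:iid}]
For $\theta>1/2$, use Assumptions~W with $p=1/2$ and Proposition~\ref{prop:null}. For $\theta>1/4$, use them with $1/4<p<\min(\theta,1/2)$ and Proposition~\ref{prop:mean}. In both cases the load is at most $\theta\Lambda_N$ by Proposition~\ref{prop:lower}. Theorem~\ref{th:iid} follows from Proposition~\ref{prop:mean} under Assumptions~I, together with Theorem~\ref{th:main}(a).
\end{proof}

\appendix

\section{Idle Slots of the Token System}\label{app}

We prove Proposition~\ref{prop:jam}. The scheme comes from Aldous~\cite{Aldous}: many transmissions imply few removals, and few removals imply many transmissions. Here it has to be carried out with the exact constant. Set
\[
a_0=\lceil N^\gamma\rceil,\quad t_0=\lceil N^{1-3\gamma}\rceil,\quad M=\ln\ln N,\quad g=(1+\eps)M,\quad\eta=ge^{1-g},
\]
where $\eps>0$ is such that $1+2\eps<r(1-4\gamma)$. Note that $\eta M\ln N\to0$. Below, $C$ denotes absolute constants.

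{\em One token.} We have $\E\widehat T(a)=1+a$. If $\widehat T(a)\le2^k$, a sum of geometric variables with means $1,2,\ldots,2^k$ exceeds $a$. This sum has $L^3$ norm at most $C2^k$, so that $\P(\widehat T(a)\le2^k)\le C(2^k/a)^3$. Hence $\E[\widehat T(a)^{-2}]\le C/a^2$ for $a\ge1$.

Jensen's inequality, applied to these two moments, gives $\E\log_2\widehat T(a)=\log_2a+O(1)$. The increments of this sequence are the numbers $\E[1/\widehat T(a)]$.

Give a token of age $a$ the {\em weight} $\min(1/\widehat T(a),M/a)$. Since $\min(x,y)\ge x-x^2/y$, its mean weight is at least $\E[1/\widehat T(a)]-C/(Ma)$. The sum of these means over $a_0\le a<t_0$ is therefore at least $(1-4\gamma-o(1))\log_2N$.

{\em Three likely events.} Let $G(t)$ be the sum of $1/\widehat T$ over the tokens present at time $t$. Call slot $t$ a {\em hole} if $G(t)\ge g$ and the number $n$ of transmissions in it is at most $1$. Given the past, the probability of a hole is at most $\eta$, because $\ind{n\le1}\le g^{1-n}$ and $\E[g^{-n}]\le e^{-(1-1/g)G(t)}$. With probability $1-o(1)$, the following three statements hold.
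\begin{enumerate}
\item[(i)] In every slot $t<t_0$, at least two of the initial tokens are scheduled.\\
Each of them is scheduled with probability $\E[1/\widehat T(t)]\ge1/t_0$. A given slot thus fails with probability at most $2\exp(-m/(2t_0))$.
\item[(ii)] For every $t\in[t_0,\tau)$, the tokens whose age is in $[a_0,t_0)$, removed or not, have total weight at least $g+1$.\\
This weight is a sum of independent variables with values in $[0,M/a_0]$, and its mean is at least $(1+2\eps)M$ for large $N$. By Chernoff's bound, a given $t$ fails with probability at most $e^{-ca_0}$, for some $c>0$ depending on $\eps$.
\item[(iii)] Every subinterval of $[0,\tau)$ of length $a\ge a_0$ contains at most $2\eta a$ holes.\\
The number of holes is dominated by a binomial variable with parameters $(a,\eta)$. A given interval fails with probability at most $e^{-\eta a_0/3}$.
\end{enumerate}

{\em Induction.} Assume (i)--(iii). By (i), no slot before $t_0$ is idle and no token is removed before $t_0$. Let $t\in[t_0,\tau)$ and suppose that $G(u)\ge g$ for $t_0\le u<t$. Every removal before $t$ has then taken place in a hole, with at most one removal per hole.

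By (iii), for $a\ge a_0$, at most $4\eta a$ of the tokens whose age is in $[a,2a)$ have been removed, and each of them has weight at most $M/a$. Summing over $a=a_0,2a_0,4a_0,\ldots$, the removed tokens account for at most $4\eta M(1+\log_2N)\le1$ of the weight in (ii). Hence $G(t)\ge g$.

All idle slots of $[0,\tau)$ are therefore holes, and by (iii) there are at most $2\eta\tau=o(\tau)$ of them. Proposition~\ref{prop:jam} follows. \qed

\end{document}
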